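# Relational quantum mechanics, the sum of perspectives and cosmic time

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Dorato has argued that relational quantum mechanics (RQM) tells against priority monism because the perspectives of the parts cannot be consistently summed, and that a monist who wants becoming needs a cosmic time. Recent no-go theorems exhibit some families of perspectives that have no sum. In this paper I determine, for every finite causal order, exactly which families are guaranteed to have one. While $K$ events allow up to $2^K$ perspectives, a single world can always accommodate $K+1$ of them, and in suitable processes no more, even approximately. I then show that the entanglement from which Schaffer infers monism is precisely the condition under which, for separated systems in a pure state, this minimum can be reached. Finally, I prove that in such processes an empirically adequate one-world theory can have becoming only by having a cosmic time, and I determine how much relativization is needed to keep becoming local.

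## 1. Introduction: from many perspectives to one world

In §57 of the *Monadology*, Leibniz compares the universe to a town that looks different from each side. The comparison is reassuring because there is a town, from which all the views can be derived. Relativity preserved this reassurance: lengths and durations vary with the frame, but Minkowski recovered them all from one spacetime. Rovelli's (1996) relational quantum mechanics makes the very values of physical magnitudes relative to the systems with which they are manifested in interactions. Is there still a town?

Dorato (2013) answers that there is not. His target is Schaffer's (2010) priority monism, according to which the cosmos is fundamental and its parts derivative. He denies the ontic priority of the whole on the ground that the possible perspectives have "no consistent sum". He adds that monism can accommodate temporal becoming only through a cosmic time, whereas RQM allows becoming to be local. Neither claim is proved in his paper. The theorem on self-measurement that he invokes limits what a part can *know* of the whole, and it holds also in classical physics, where the sum exists. The question has become more pressing since Adlam and Rovelli (2023) proposed a version of RQM with absolute events.[1]

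The best support now available for Dorato's first claim comes from two lines of work. Hardy (1992), Berndl et al. (1996) and Myrvold (2002) showed that local values cannot obey the Born rule on all spacelike hypersurfaces, although they can do so along one foliation (Dürr et al. 1999). The extended Wigner's friend arguments then obtained contradictions involving only outcomes that are actually observed (Frauchiger and Renner 2018, Brukner 2018, Bong et al. 2020, Leegwater 2022, Ormrod and Barrett 2022; see also Walleghem 2026). Moreno et al. (2022) showed that the fraction of runs affected can approach one.

These results tell us that certain perspectives cannot *all* be right. A monist may reply that the whole still grounds nearly all of them, or grounds them approximately, or at least unfolds in some order less objectionable than a cosmic time. My main claim is that all three replies fail, and that one can say exactly what the monist can have instead. The mathematical tools I use are mostly known and are credited where they occur. As far as I know, the classification and the optimal bounds are new.

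The paper proceeds as follows. In the second section I define perspectives and their sums. In the third I determine which sums exist and how this depends on entanglement. In the fourth I consider four objections, one of which leads to a strengthening of the bound. In the last section I turn to becoming.

---
[1] See Dorato and Morganti (2022) for a later critique of monistic readings of RQM, and Oldofredi and Vassallo (2026) on whether relative facts constitute one world.

## 2. Perspectives and sums in a nutshell

Three slogans will fix the framework: 1) start from the causal order, 2) give values only to records, and 3) ask as little as possible of the whole.

1\) Let $E$ be a finite set of $K$ interactions, or *events*, partially ordered by causal precedence and all lying in the future of some preparation. Two events are *spacelike* if neither precedes the other. A *worldline* is a totally ordered subset of $E$. A *stage* is a subset $D\subseteq E$ that contains all the predecessors of each of its members, as do the events below a Cauchy surface or within a past light cone. Unions and intersections of stages are stages. If all events are mutually spacelike, there are $2^K$ stages.

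A *chain* is a family of stages any two of which are nested. Every chain extends to one that runs from $\emptyset$ to $E$ by adding one event at a time. Such a maximal chain has $K+1$ members, and is the discrete counterpart of a foliation.

A *process* on $E$ consists of finitely many finite-dimensional systems, an initial state $\rho$, and a unitary $U_e$ for each event $e$. Each system takes part only in the events of one worldline, and $U_e$ acts only on the systems taking part in $e$. Unitaries at spacelike events therefore commute. It follows that the state $\rho_D$, obtained by applying the unitaries of a stage $D$ in any order that respects causal precedence, is well defined.

2\) Each system $q$ has a pointer observable, possibly trivial, with spectral projectors $P^q_a$. An event $e$ *disturbs* $q$ if $U_e$ fails to commute with one of these projectors. Merely copying a pointer need not disturb it. The events that disturb $q$ divide its career into stretches, which I call *records*. Each record is opened by a disturbance or by the preparation, and is closed by the next disturbance, if there is one. A record is *present* at $D$ if its opening event, if any, belongs to $D$ and its closing event, if any, does not. Each system has exactly one record present at each stage.

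DEF$_1$ **Perspective.** The perspective at $D$ is the Born distribution of the records present at $D$:
$$p_D(a)=\mathrm{Tr}\Big[\rho_D\bigotimes_q P^q_{a_q}\Big].$$

It describes what an observer would find if the process were halted at $D$ and the records collected.

3\) In RQM what is real are the values that come about in interactions. A monist who accepts this ontology must hold that these values form one totality, from which each perspective, with its chances, is obtained by restriction. This suggests:

DEF$_2$ **World and sum.** A *world* assigns one value to each record. A *sum* of a family $F$ of stages is a probability distribution over worlds whose marginal on the records present at $D$ is $p_D$, for every $D\in F$.[2]

Nothing is assumed about how the world is produced. Its laws may be nonlocal, retrocausal or irreducibly holistic. Note also that a failure to sum will never be due to a disagreement between two perspectives.

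**Lemma 1.** *Any two perspectives $p_D$, $p_{D'}$ agree on the joint distribution of the records present at both stages.*

*Proof.* If a record of $q$ is present at both stages, no event in $D\setminus D'$ or $D'\setminus D$ disturbs $q$. Hence the unitaries leading from $\rho_{D\cap D'}$ to $\rho_D$, and to $\rho_{D'}$, commute with the pointer projectors of all such $q$. Both marginals therefore equal that of $p_{D\cap D'}$. ∎

I will repeatedly use the following *extension step*. Suppose that a distribution on a set $R$ of records agrees with $p_D$ on those members of $R$ that are present at $D$. Draw the other records present at $D$ from $p_D$, conditionally on the values of those members. The result extends the given distribution and has $p_D$ as a marginal.

---
[2] This is the joint distribution of Fine (1982), or the global section of Abramsky and Brandenburger (2011), applied to the records of a single process.

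## 3. The antimonistic consequences of entanglement

Borrowing a term from combinatorics, let us say that $F$ *shatters* a pair of events $\{g,h\}$ if it contains four stages that include, respectively, neither event, only $g$, only $h$, and both. This is the arrangement of Myrvold's four hypersurfaces. One might expect larger causal orders to harbour ever more complicated obstacles to a sum. The first theorem shows that a family which avoids this one avoids them all.

**Theorem 1.** *A family of stages that shatters no pair has a sum in every process, and has at most $K+1$ members.*

*Proof.* Assume $F$ nonempty and fix $D_0\in F$. For each event $e$, let $A_e$ be the set of members of $F$ that disagree with $D_0$ on whether they contain $e$. Any two sets $A_e$, $A_f$ are nested or disjoint. Otherwise $D_0$, together with one member each of $A_e\cap A_f$, $A_e\setminus A_f$ and $A_f\setminus A_e$, would shatter $\{e,f\}$.

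List the distinct nonempty sets of this form as $A^1,\dots,A^n$, in order of nonincreasing size. Clearly $n\le K$. Let $D_k$ be the set that disagrees with $D_0$ exactly on the events $e$ with $A_e\supseteq A^k$. Then
$$D_k=\Big(\bigcap_{D\in A^k}D\Big)\cup\Big(D_0\cap\bigcup_{D\in A^k}D\Big),$$
so $D_k$ is a stage. If $D\in F$ and $D\neq D_0$, let $A^k$ be the smallest listed set containing $D$. Then $D\in A_e$ if and only if $A_e\supseteq A^k$, so $D=D_k$. Thus $F\subseteq\{D_0,\dots,D_n\}$, which proves the bound.

Now fix $k\geq1$ and put $B=\{e:A_e=A^k\}$. Let $k'<k$ be the index of the smallest listed set properly containing $A^k$, or $0$ if there is none. The stages $D_k$ and $D_{k'}$ disagree exactly on $B$. Moreover, $D_k$ disagrees on all of $B$ with every earlier $D_j$, because $A^k$ contains no earlier set in the list.

Suppose that a record is present both at $D_k$ and at some earlier $D_j$. These stages agree on its opening and closing events, so neither event belongs to $B$. The record is therefore present at $D_{k'}$ too. Hence the records of $D_k$ already encountered are precisely those it shares with $D_{k'}$, and on these the two perspectives agree by Lemma 1. Starting from $p_{D_0}$, we can thus apply the extension step to $D_1,\dots,D_n$ in turn. Any records left over receive arbitrary values. ∎[3]

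A chain shatters no pair, so the $K+1$ perspectives of a foliation can always be summed. Whether one can do better depends on the state.

Schaffer's physical argument for monism starts from the premise that the cosmos is an entangled whole. Let us grant him the premise. Give each event $e$ a laboratory containing a system $S_e$, and let $\psi$ be a pure state of these $K$ systems. Write
$$\psi=\psi_1\otimes\dots\otimes\psi_r ,$$
where $\psi_j$ is a state of a *cluster* $E_j$ of $K_j$ laboratories and does not factorize across any division of that cluster. The state is an *entangled whole* when $r=1$. Call a process *local on* $\psi$ if all its systems are distributed among the laboratories, its initial state results from $\psi$ by operations with fresh ancillas within each laboratory, and $U_e$ acts in laboratory $e$ alone.

**Theorem 2.** *(a) A family that shatters no pair within a single cluster has a sum in every process local on $\psi$. (b) There is one process local on $\psi$ in which no other family has a sum.*

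The proof needs a lemma due to Popescu and Rohrlich (1992), whose argument was completed by Gachechiladze and Gühne (2017). I include a short proof.

**Lemma 2.** *If $g\ne h$ belong to the same cluster, the other systems of the cluster can be projected on vectors $z_e$, with nonzero probability, so as to leave $S_g$ and $S_h$ entangled.*

*Proof.* Contract $\psi_j$ with linear functionals $u$ on $S_g$, $v$ on $S_h$ and $z=(z_e)$ on the rest. The result $Q(u,v,z)$ is a polynomial, homogeneous of degree one in the variables of each system. Its factors must also be homogeneous in the variables of each system, so a nontrivial factorization of $Q$ would factorize $\psi_j$. Hence $Q$ is irreducible, and therefore prime. If every $z$ left a product vector or zero, we would have identically
$$Q(u,v,z)\,Q(u',v',z)=Q(u,v',z)\,Q(u',v,z).$$
Then $Q(u,v,z)$ would divide one of the two nonzero factors on the right. This is impossible, since the first does not involve $v$ and the second does not involve $u$. ∎

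*Proof of Theorem 2.* (a) The process is a product of independent processes, one for each cluster. The family $\{D\cap E_j:D\in F\}$ has a sum in the $j$-th process by Theorem 1. The product of these sums is a sum of $F$.

(b) For each pair $\ell=\{g,h\}$ within a cluster, choose vectors $z^\ell_e$ as in Lemma 2, and let $\chi^\ell$ be the entangled state they leave. Every entangled pure state of two systems violates the CHSH inequality for suitable $\pm1$-valued observables (Gisin and Peres 1992). We can therefore choose such observables $X^\ell_{g,x}$, $X^\ell_{h,y}$, with $x,y\in\{0,1\}$, whose correlations $C_{xy}$ in $\chi^\ell$ satisfy
$$C_{00}+C_{01}+C_{10}-C_{11}>2. \tag{1}$$

In clusters of size one nothing is done. Every other laboratory $e$ receives a notebook $N_e$ and a memory $M_e$, and is prepared unitarily as follows.

(i) A label $\ell$ is written in $N_e$, in an equal superposition of all pairs in the cluster.

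(ii) If $e\notin\ell$, it is tested whether $S_e$ is in the state $z^\ell_e$, and the answer is written in $N_e$.

(iii) If $e\in\ell$, "yes" is written in $N_e$, and a unitary $V^\ell_{e,0}$ measures $X^\ell_{e,0}$ and stores the outcome in $M_e$.

The pointer of $N_e$ shows label and answer, that of $M_e$ shows $\pm1$, and that of $S_e$ is trivial. The unitary $U_e$ is controlled by the label. If $e\notin\ell$ it does nothing. If $e\in\ell$ it applies $V^\ell_{e,1}(V^\ell_{e,0})^\dagger$, which undoes the first measurement and measures $X^\ell_{e,1}$ instead.[4]

Suppose that $F$ has a sum and shatters a pair $\ell=\{g,h\}$ within a cluster. No notebook is ever disturbed, so the condition $Z$ that all notebooks of the cluster show ($\ell$, yes) is one and the same condition on worlds at every stage. It has positive probability. In each world, the value of $M_g$ at $D$ is some $a_x=\pm1$, where $x=1$ if $g\in D$ and $x=0$ otherwise. Likewise the value of $M_h$ is some $b_y$. Conditionally on $Z$, the perspective at $D$ gives $a_xb_y$ the mean $C_{xy}$, and all four pairs $(x,y)$ occur in $F$. But in every world
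$$a_0b_0+a_0b_1+a_1b_0-a_1b_1\le2 .$$
Averaging over the sum, conditionally on $Z$, contradicts (1). ∎

When $\psi$ is an entangled whole, I will call the process just constructed *critical*. Three consequences follow.

3.1) A family has a sum in every process *if and only if* it shatters no pair. A single critical process excludes all the other families at once, so the monist cannot escape by adapting his choice of family to the state or the dynamics.

3.2) Suppose that $F$ contains the initial stage $\emptyset$ and the final stage $E$. If it also contains non-nested stages $D,D'$, choose $g\in D\setminus D'$ and $h\in D'\setminus D$. Then $\emptyset,D,D',E$ shatter $\{g,h\}$. In a critical process, therefore, a whole that gets the beginning and the end right can get the intervening perspectives right *only along one chain*.

3.3) Let the events be mutually spacelike. In the process of Theorem 2(b), the largest number of perspectives that can be summed is exactly
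$$(K_1+1)(K_2+1)\cdots(K_r+1). \tag{2}$$
Indeed, by Theorem 1 the stages of a summable family have at most $K_j+1$ different intersections with $E_j$, and all combinations of one maximal chain per cluster attain the bound. Number (2) equals $2^K$ just when there is no entanglement. It falls whenever two clusters are merged, and it reaches its minimum $K+1$ just when the state is an entangled whole.

Within an ontology of values, Schaffer's argument is thus reversed. The more fully his premise is satisfied, the fewer perspectives the whole can be relied upon to ground.

---
[3] Gluing distributions along a tree goes back to Vorob'ev (1962), and building a tree from pairwise compatible divisions to Buneman (1971). The bound is a case of Sauer's (1972) lemma. The closest quantum result I know is that of Xu and Cabello (2019), who characterize the compatibility graphs that permit contextuality when every set of compatible measurements is taken into account.

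[4] Undoing a measurement and performing another is the device of the Pusey-Masanes argument, reviewed by Schmid, Yīng and Leifer (2023).

## 4. Four objections

The first objection concerns the quantum state (4.1), the second the strictness of DEF$_2$ (4.2), the third a whole made of relative facts (4.3), and the fourth records that nobody compares (4.4).

4.1) All perspectives have been calculated from one state $\rho$. Is this state not the monist's whole?

In RQM it is not. It is the state of a bounded experiment relative to a system that prepared it and then stood aside, and it supplies chances without supplying values. One can of course leave RQM and take a universal state as the only reality. The theorems do not touch this Everettian monism, and my conclusion, like Dorato's, is conditional on the ontology of values. But once a unique value is added for each record, the theorems apply, whatever else the whole contains. They apply to any cosmos that includes the experiment, since a sum for the cosmos would restrict to a sum for the experiment. Nor does it matter that the experiment is contrived: a thesis about what is fundamental must cover whatever the laws allow.

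4.2) The second objection is more serious. DEF$_2$ demands exact agreement with the Born rule, while the discrepancy in Theorem 2 may be tiny. It presupposes probabilities over whole worlds, though there is only one cosmos. And it assumes that undisturbed records keep their values. Could a single world not make almost all perspectives look almost right?

Let us drop all three assumptions. A *restless world* assigns to each system $q$ a pointer value $v_q(D)$ at each stage. The only requirement is that $v_q(D)$ depend on $D$ solely through $D\cap W_q$, for some worldline $W_q$. The monist may choose these worldlines as he likes, and may let values jump at any of their events. Ordinary worlds are a special case. A *test* at $D$ is a set of pointer configurations, and a world passes the test if its configuration at $D$ belongs to that set.

**Theorem 3.** *For every $E$ and every $\varepsilon>0$ there is a process, with a test at each stage, such that each test has Born probability greater than $1-\varepsilon$, while no restless world passes more than $K+1$ of them.*

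*Proof.* Represent a stage by the vector $x_D=(1,\mathbf 1_D)\in\{0,1\}^{K+1}$, where $\mathbf 1_D$ is the indicator of $D$. Any $K+2$ stages include a minimal linearly dependent family $G$. Its linear relation is unique up to scale, and we write it as
$$\sum_{D\in G}c_D\,x_D=0$$
with nonzero integers $c_D$ having no common divisor. Let $H$ be the set of stages in $G$ with odd $c_D$, and $s$ its size. Then $H$ is nonempty and
$$\sum_{D\in H}x_D\equiv0\pmod 2. \tag{3}$$
The first coordinate shows that $s$ is even. Since distinct stages have distinct vectors, $s\neq 2$. Hence $4\le s\le K+2$.

Choose $D^*\in H$ with the least $|c_D|$, and choose the overall sign so that $c_{D^*}>0$. Put
$$L=\sum_{D\in H\setminus\{D^*\}}\frac{|c_D|}{c_{D^*}}\ \ge\ s-1\ \ge\ 3 .$$
Define $\varphi(D^*)=\pi$, $\varphi(D)=-\mathrm{sgn}(c_D)\,\pi/L$ on the rest of $H$, and $\varphi=0$ on $G\setminus H$. Then $\sum_{G}c_D\varphi(D)=0$. Since $\varphi$ respects the only linear relation among these vectors, there are real numbers $\theta_0$, $\theta_e$ such that, on $G$,
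$$\varphi(D)=\theta_0+\sum_{e\in D}\theta_e .$$
Use this formula to define $\varphi$ at all stages.

Now take one qubit for each event, in the state $(|0\cdots0\rangle+e^{i\theta_0}|1\cdots1\rangle)/\sqrt2$. Let the pointer states be $(|0\rangle\pm|1\rangle)/\sqrt2$, with values $0$ and $1$, and let event $e$ apply $\mathrm{diag}(1,e^{i\theta_e})$ to its own qubit.[5] At stage $D$ the relative phase is $\varphi(D)$, so the pointer values have an odd total with Born probability $b(D)=\sin^2(\varphi(D)/2)$. Consequently
$$b(D^*)=1,\qquad\sum_{D\in H\setminus\{D^*\}}b(D)\le L\Big(\frac{\pi}{2L}\Big)^2\le\frac{\pi^2}{12}. \tag{4}$$

Consider the same total in a restless world. Since $D\cap W_q$ is an initial segment of $W_q$, the value $v_q(D)$ equals $v_q(\emptyset)$ plus a fixed increment for each event in $D\cap W_q$. The total is therefore, modulo 2, a linear function of $x_D$. By (3), it is odd at an even number of stages of $H$. In particular, if it is odd at $D^*$, it is odd at another stage of $H$. If we run $m$ independent copies side by side, and $f(D)$ is the fraction of copies with odd total at $D$, every restless world satisfies
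$$f(D^*)\le\sum_{D\in H\setminus\{D^*\}}f(D). \tag{5}$$

The required process consists of $m$ such copies for each of the finitely many families $G$. The test at $D$ demands that, for every $G$, the corresponding frequency $f(D)$ be within $\eta=1/(6(K+2))$ of the corresponding $b(D)$. By the law of large numbers, each test has Born probability greater than $1-\varepsilon$ when $m$ is large. A restless world that passed $K+2$ tests would pass all those of some $G$. Then (4) and (5) would give
$$1\le\frac{\pi^2}{12}+s\eta\le\frac{\pi^2}{12}+\frac16<1 ,$$
a contradiction. ∎

The bound cannot be improved for any causal order. In any process, if $\varepsilon\le1/(K+1)$, a sum of a maximal chain gives probability less than one to failing some test on that chain. Some ordinary world therefore passes $K+1$ tests.

With thirty mutually spacelike events there are over a billion perspectives, each practically certain to pass its test. Any single world fails all but thirty-one of these tests, at best. Relaxing the standards has not gained the monist one perspective.

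4.3) The monist might identify the whole with the collection of all *indexed* facts, of the form "relative to $i$, this record has that value".

No contradiction can be derived from such a collection, although it is disputed whether RQM permits it to be absolute (Riedel 2024). What the theorems determine is how fine the indices must be. If each index carries a world, then with $K$ spacelike events at least $2^K/(K+1)$ indices are needed for every test of Theorem 3 to be passed. An index must thus carry all but $\log_2(K+1)$ of the $K$ bits needed to name the stage itself. I see no explanatory priority in a whole whose facts have to mention the perspectives almost one by one. This last step, however, is a philosophical judgment and not part of the theorem.

4.4) Finally, the records present at an intermediate stage may be erased before anyone compares them. Why should they obey the Born rule? Schmid, Yīng and Leifer (2023) rightly press this point against several Wigner's friend arguments. A monist could retain the rule only for records that survive, and an advocate of absolute events in RQM could do the same. This position is consistent. Its cost concerns time, and is the subject of the next section.

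---
[5] To make each value a measurement outcome, let a memory copy the pointer, and let each event undo the copy, apply the phase and copy again. The contrast between GHZ phases and parities linear modulo 2 comes from Mermin (1990) and is developed by Hoban et al. (2011). What is added here is that *every* linear dependence among stages yields a conflict, whence the exact bound.

## 5. Monism, cosmic time and local becoming

Dorato understands temporal becoming as the successive occurrence of events. For succession to make a difference to a physical theory, I take it, what has already occurred should not depend on what is done afterwards. The following definitions express this requirement without assuming locality, Lorentz invariance, or the Born rule for erased records.

DEF$_3$ **Adequate one-world theory.** A one-world theory assigns to each process on $E$ a probability distribution over its worlds. It is *adequate* if it always gives the records present at the final stage their Born distribution $p_E$.

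DEF$_4$ **Settled stage.** Given a process $\Pi$, let $\Pi|D$ be the process in which every $U_e$ with $e\notin D$ is replaced by the identity. The stage $D$ is *settled* in $\Pi$, according to a theory, if the records opened by the preparation or by events in $D$ have the same joint distribution in $\Pi$ as in $\Pi|D$.

DEF$_5$ **Becoming.** A theory admits becoming in $\Pi$ if the initial stage is settled and, whenever $e$ causally precedes $f$, some settled stage contains $e$ but not $f$.

Note that DEF$_5$ demands succession only for causally related events. It says nothing about the order of spacelike ones. Nevertheless:

**Theorem 4.** *(a) In a critical process, the stages that are settled according to an adequate one-world theory shatter no pair. If the theory admits becoming in that process, there is a function $t$ on $E$, strictly increasing along every worldline, such that the settled stages are exactly the sets $\{e:t(e)\le\tau\}$.*

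*(b) Conversely, for every maximal chain there is an adequate one-world theory according to which all its stages are settled in every process.*

*Proof.* (a) Let $D$ be settled. The records present at $D$ in $\Pi$ are the final records of $\Pi|D$, so by adequacy they have the distribution $p_D$ in $\Pi|D$. By DEF$_4$ they have it in $\Pi$ as well. The theory's distribution for $\Pi$ is thus a sum of the settled stages, and by Theorem 2(b) these shatter no pair.

The stage $E$ is trivially settled. If the theory admits becoming, so is $\emptyset$, and by 3.2 the settled stages form a chain $\emptyset=D_0\subset\dots\subset D_n=E$. Let $t(e)$ be the least $k$ with $e\in D_k$. Then $D_k=\{e:t(e)\le k\}$, and DEF$_5$ gives $t(e)<t(f)$ whenever $e$ precedes $f$.

(b) In a chain, a record present at $D_k$ and at an earlier stage is present at $D_{k-1}$. By Lemma 1 we can start from $p_\emptyset$ and apply the extension step along the chain. Since events are added one at a time, every record receives a value when it is opened. The last step secures adequacy. The first $k$ steps use only $\rho$ and the unitaries in $D_k$, so $D_k$ is settled. ∎[6]

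The theory in (b) also respects Adlam and Rovelli's cross-perspective links. An undisturbed record keeps its value, and a faithful copy agrees with it, because the Born rule holds at the stage at which the copy is made.

The passage from independence of later choices to the Born rule for a friend's record is that of Bong et al. (2020). In the present terms their theorem, which unlike mine is device-independent, shows that not all stages can be settled. This leaves room for an order of becoming somewhat stronger than the causal order but still short of a global time. Theorem 4 eliminates every such compromise, including those in which the order depends on the state. It also makes precise the tension between relativity and the coming into being of absolute events that was stressed by Esfeld and Gisin (2014). In a critical process the monist must choose between a cosmic time and a world that does not become. Dorato's second claim is thereby proved, in the sense of DEF$_5$.

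Does relativization restore local becoming? Toussaint (2023) has argued that it does, and the idea that becoming follows the past light cones along a worldline is familiar from Clifton and Hogarth (1995). We can now say how much relativization is required. Let $J(e)$ be the stage consisting of $e$ and its predecessors. Call a *history* any sum of a family that contains $\emptyset$ and $E$, and say that it *serves* $e$ if it reproduces the perspective at $J(e)$. Let $w$ be the least number of worldlines that cover $E$.

**Theorem 5.** *In every process, $w$ histories suffice to serve all events. Each can be generated along one worldline, the records present at $J(e)$ being drawn using only the preparation and the unitaries in $J(e)$. These histories can moreover be coupled so that they agree on all final records. In a critical process, fewer than $w$ histories do not suffice.*

*Proof.* For a worldline $e_1<\dots<e_n$, the stages $\emptyset,J(e_1),\dots,J(e_n),E$ form a chain. Apply the extension step along it, as in Theorem 4(b), and give arbitrary values to any records left over. This yields a history of the required kind serving $e_1,\dots,e_n$. Do this for each of $w$ covering worldlines. All these histories have the marginal $p_E$. We can therefore couple them by drawing the final records once from $p_E$ and drawing each history conditionally on them.

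For the converse, Dilworth's (1950) theorem says that the least number of totally ordered subsets covering a finite partial order equals the largest number of pairwise incomparable elements. So there are $w$ mutually spacelike events. With fewer than $w$ histories, one history would serve two of them, $g$ and $h$. It would then be a sum of $\emptyset,J(g),J(h),E$, which shatter $\{g,h\}$. This contradicts Theorem 2(b). ∎

The coupling shows that the histories need differ only about records that are eventually erased. It is each history that unfolds locally, and I make no such claim for the coupling itself.

In conclusion, the two halves of Dorato's thesis rest on one fact. The perspectives that one world can be relied upon to contain, from the beginning of a process to its end, are exactly those that can be arranged in a single succession. The monist has one such succession at his disposal, and if it is to provide becoming everywhere it must be a cosmic time. The relationalist can take his successions from the light cones, and then needs as many of them as it takes worldlines to cover the events. Relativizing facts to observers is in this sense enough to keep becoming local, and no smaller number of histories will do.

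---
[6] The construction is in the spirit of Bell's (1987) stochastic beables. It is essentially the gate-by-gate sampling of Bravyi, Gosset and Liu (2022).

## References

Abramsky S. and Brandenburger A. (2011), "The sheaf-theoretic structure of non-locality and contextuality", *New Journal of Physics* 13, 113036.

Adlam E. and Rovelli C. (2023), "Information is physical: cross-perspective links in relational quantum mechanics", *Philosophy of Physics* 1; arXiv:2203.13342.

Bell J.S. (1987), "Beables for quantum field theory", in *Speakable and Unspeakable in Quantum Mechanics*, Cambridge: Cambridge University Press.

Berndl K., Dürr D., Goldstein S. and Zanghì N. (1996), "Nonlocality, Lorentz invariance, and Bohmian quantum theory", *Physical Review A* 53, 2062.

Bong K.-W. et al. (2020), "A strong no-go theorem on the Wigner's friend paradox", *Nature Physics* 16, 1199.

Bravyi S., Gosset D. and Liu Y. (2022), "How to simulate quantum measurement without computing marginals", *Physical Review Letters* 128, 220503.

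Brukner Č. (2018), "A no-go theorem for observer-independent facts", *Entropy* 20, 350.

Buneman P. (1971), "The recovery of trees from measures of dissimilarity", in *Mathematics in the Archaeological and Historical Sciences*, Edinburgh: Edinburgh University Press.

Clifton R. and Hogarth M. (1995), "The definability of objective becoming in Minkowski spacetime", *Synthese* 103, 355.

Dilworth R.P. (1950), "A decomposition theorem for partially ordered sets", *Annals of Mathematics* 51, 161.

Dorato M. (2013), "Rovelli's relational quantum mechanics, monism and quantum becoming", arXiv:1309.0132.

Dorato M. and Morganti M. (2022), "What ontology for relational quantum mechanics?", *Foundations of Physics* 52(3).

Dürr D., Goldstein S., Münch-Berndl K. and Zanghì N. (1999), "Hypersurface Bohm-Dirac models", *Physical Review A* 60, 2729.

Esfeld M. and Gisin N. (2014), "The GRW flash theory: a relativistic quantum ontology of matter in space-time?", *Philosophy of Science* 81, 248.

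Fine A. (1982), "Hidden variables, joint probability, and the Bell inequalities", *Physical Review Letters* 48, 291.

Frauchiger D. and Renner R. (2018), "Quantum theory cannot consistently describe the use of itself", *Nature Communications* 9, 3711.

Gachechiladze M. and Gühne O. (2017), "Completing the proof of 'Generic quantum nonlocality'", *Physics Letters A* 381, 1281.

Gisin N. and Peres A. (1992), "Maximal violation of Bell's inequality for arbitrarily large spin", *Physics Letters A* 162, 15.

Hardy L. (1992), "Quantum mechanics, local realistic theories, and Lorentz-invariant realistic theories", *Physical Review Letters* 68, 2981.

Hoban M., Campbell E., Loukopoulos K. and Browne D. (2011), "Non-adaptive measurement-based quantum computation and multi-party Bell inequalities", *New Journal of Physics* 13, 023014.

Leegwater G. (2022), "When Greenberger, Horne and Zeilinger meet Wigner's friend", *Foundations of Physics* 52, 68.

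Mermin N.D. (1990), "Extreme quantum entanglement in a superposition of macroscopically distinct states", *Physical Review Letters* 65, 1838.

Moreno G., Nery R., Duarte C. and Chaves R. (2022), "Events in quantum mechanics are maximally non-absolute", *Quantum* 6, 785.

Myrvold W. (2002), "Modal interpretations and relativity", arXiv:quant-ph/0209109.

Oldofredi A. and Vassallo A. (2026), "Too many perspectives, not world enough: a metaphysical appraisal of relational quantum mechanics", arXiv:2612.27305.

Ormrod N. and Barrett J. (2022), "A no-go theorem for absolute observed events without inequalities or modal logic", arXiv:2209.03940.

Popescu S. and Rohrlich D. (1992), "Generic quantum nonlocality", *Physics Letters A* 166, 293.

Riedel T. (2024), "Relational quantum mechanics, quantum relativism, and the iteration of relativity", *Studies in History and Philosophy of Science* 104, 109.

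Rovelli C. (1996), "Relational quantum mechanics", *International Journal of Theoretical Physics* 35, 1637.

Sauer N. (1972), "On the density of families of sets", *Journal of Combinatorial Theory A* 13, 145.

Schaffer J. (2010), "Monism: the priority of the whole", *Philosophical Review* 119, 31.

Schmid D., Yīng Y. and Leifer M. (2023), "A review and analysis of six extended Wigner's friend arguments", arXiv:2308.16220.

Toussaint P. (2023), "Are all events created at-once in relational quantum mechanics?", arXiv:2311.18423.

Vorob'ev N.N. (1962), "Consistent families of measures and their extensions", *Theory of Probability and its Applications* 7, 147.

Walleghem L. (2026), "Foundational puzzles on quantum universality: from Wigner's friend to black holes", arXiv:2610.03979.

Xu Z.-P. and Cabello A. (2019), "Necessary and sufficient condition for contextuality from incompatibility", *Physical Review A* 99, 020103.
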